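\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}

\newcommand{\s}{\subseteq}
\newcommand{\cc}{\mathfrak c}
\newcommand{\F}{\mathbb F}
\newcommand{\n}{\mathbf n}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\redub}{\hookrightarrow_B}

\title{On classifiable theories in GDST: depth and incomparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\kappa$-Borel reducibility between the isomorphism relations of classifiable theories, for an arbitrary uncountable cardinal $\kappa=\kappa^{<\kappa}=\aleph_\gamma$. We show in ZFC that these relations are linearly ordered if and only if $\beth_{\omega_1}(|\gamma|)\le\kappa$. In that case they are well-ordered; otherwise they contain a copy of $(\mathcal P(\omega),\s)$. For every such $\kappa$, the deep theories form a single degree, strictly above all shallow theories. For inaccessible $\kappa$, smaller depth always gives a strictly smaller degree.
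\end{abstract}

\maketitle

\section{Introduction}

Friedman, Hyttinen, and Kulikov \cite{FHK14} proposed to compare countable first-order theories in Generalized Descriptive Set Theory (GDST), by the Borel reducibility of their isomorphism relations $\cong_T$ on models of size $\kappa$. Much of the later work, such as \cite{HKM17} and Moreno's article on unsuperstable theories \cite{Mo1}, asks whether this order detects the line between classifiable and non-classifiable theories. It led to the following theorem, where $\cc=2^{\aleph_0}$.

\begin{fact}[Moreno, \cite{Mo2} Theorem A]\label{moreno}
Let $\kappa=\lambda^+=2^\lambda$ and $2^{\cc}\le\lambda=\lambda^{\omega_1}$. If $T$ is classifiable and $T'$ is not, then $\cong_T$ is strictly below $\cong_{T'}$.
\end{fact}

The wider aim, stated in the introduction of \cite{Mo2}, is a refinement of Shelah's Main Gap by which any two theories can be compared. This raises two questions about theories on the same side of the line. Are any two of them comparable? Does the order detect depth, Shelah's measure of complexity for classifiable theories?

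The closest earlier work is by Mangraviti and Motto Ros \cite{MM}. They bounded the Borel rank of $\cong_T$ in terms of the depth of $T$. They also obtained reductions at those cardinals where every shallow theory has fewer than $\kappa$ models.

\begin{fact}[Mangraviti-Motto Ros, \cite{MM}]\label{mm}
Let $\kappa=\kappa^{<\kappa}=\aleph_\gamma$ and $\beth_{\omega_1}(|\gamma|)\le\kappa$. If $T$ is classifiable and shallow and $T'$ is not, then $\cong_T$ is strictly below $\cong_{T'}$.
\end{fact}

In this article $\kappa=\aleph_\gamma$ is any uncountable cardinal with $\kappa^{<\kappa}=\kappa$, and $\nu=|\gamma|+\aleph_0$ is the number of cardinals $\le\kappa$. Our first theorem settles the comparability question for classifiable theories at every such $\kappa$.

\begin{thma}
Borel reducibility is linear on the isomorphism relations of classifiable theories if and only if $\beth_{\omega_1}(\nu)\le\kappa$. More precisely:
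\begin{enumerate}
\item If $\beth_{\omega_1}(\nu)\le\kappa$, their degrees are well-ordered.
\item If $\kappa<\beth_{\omega_1}(\nu)$, then $(\mathcal P(\omega),\s)$ embeds into the degrees of classifiable shallow theories. In particular, $\cc$ many of these theories are pairwise incomparable.
\end{enumerate}
\end{thma}

The second case includes the cardinals $\aleph_n$ and all inaccessible cardinals. Although the order need not be linear, it does follow depth. Deep theories are given depth $\infty$.

\begin{thmb}
Let $T$ and $T'$ be classifiable.
\begin{enumerate}
\item If $T$ is deep, then $\cong_T$ is Borel bireducible with $L_{\infty\kappa}$-equivalence of arbitrary structures of size $\kappa$. Thus all deep theories have the same degree.
\item Suppose $\dep(T)<\dep(T')$. If $\omega\le\dep(T')\le\infty$, or if $\nu^{\cc}=\nu$, then $\cong_T$ is strictly below $\cong_{T'}$.
\end{enumerate}
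\end{thmb}

So shallow theories lie strictly below deep ones without the cardinal assumption of Fact \ref{mm}. If $\kappa$ is strongly inaccessible, then $\nu^\cc=\nu$, and the degree of a classifiable theory determines its depth. The degrees then fall into blocks that are well-ordered by depth, and each block of successor depth at least $2$ contains a copy of $(\mathcal P(\omega),\s)$ (Corollary \ref{blocks}). We do not know whether (2) holds for all finite depths when $\nu^\cc>\nu$.

In $L$ we can add known results on non-classifiable theories, and obtain the answer for all theories.

\begin{thmc}
Suppose $V=L$, $\kappa=\lambda^+$, and $cf(\lambda)>\omega_1$. Any two countable complete theories are comparable if and only if $\beth_{\omega_1}(\nu)\le\kappa$. In that case the degrees are, in increasing order: those of the classifiable shallow theories, ordered by their number of models of size $\kappa$; one degree for the classifiable deep theories; and one degree for the non-classifiable theories.
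\end{thmc}

For example, in $L$ the theories are well-ordered at $\aleph_{\omega_1+2}$, while at $\aleph_3$ there is an antichain of size continuum.

The upper bounds in Theorem B use the decompositions of Shelah \cite{Sh90} and of Shelah and Buechler \cite{SB}. The lower bounds adapt the quasi-isomorphism method of Shelah and of Harrington and Makkai \cite{HM}. That method was designed to count models, and we add markers so that it gives reductions. Laskowski and Shelah \cite{LS} carried out a related coding of trees for eni-deep $\omega$-stable theories. To rule out reductions we use virtual classes, an idea from classical descriptive set theory (see \cite{LZ}, \cite{URL}, \cite{Sha}), with $<\kappa$-closed forcing. The incomparable theories code functions into $\F_p$, modulo finite changes with sum zero. Earlier examples of classifiable theories whose models lack finitary invariants are due to Bouscaren and Hrushovski \cite{BH}.

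\subsection{Preliminaries}

Since $\kappa^{<\kappa}=\kappa$, the cardinal $\kappa$ is regular and $\cc\le\kappa$. The space $\kappa^\kappa$ carries the bounded topology. Its Borel sets are generated from the basic open sets by complements and unions of size $\kappa$. For equivalence relations $E,E'$ on Borel sets, $E\redub E'$ means that some Borel function $f$ satisfies $\eta\mathrel E\xi\Leftrightarrow f(\eta)\mathrel{E'}f(\xi)$. A \emph{degree} is a class of mutually reducible relations.

Theories are complete and have infinite models. We write them in a fixed countable relational language with infinitely many symbols of each arity. As in \cite{Mo1}, each $\eta\in\kappa^\kappa$ codes a structure $\mathcal A_\eta$ with domain $\kappa$. The relation $\cong_T$ is isomorphism on the codes of models of $T$, and the remaining codes form one further class. We write $\eta\equiv_{\infty\kappa}\xi$ if $\mathcal A_\eta$ and $\mathcal A_\xi$ are $L_{\infty\kappa}$-equivalent.

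A theory is \emph{classifiable} if it is superstable and has neither DOP nor OTOP. Trees have a root, and all their nodes have finite level. The parent of a node $x$ is $x^-$.

\section{Hereditary sets}

\subsection{Background}

Shallow theories will be measured against a version of the tower of jumps of Friedman and Stanley \cite{FS}. For jumps in GDST see \cite{FHK15}.

\begin{defn}
Let $H_1$ be a set of $\nu$ \emph{atoms}, which we index by $\nu$ and do not regard as sets. For $1<\alpha<\omega_1$, let $H_\alpha$ consist of the atoms and the nonempty subsets of $\bigcup_{1\le\beta<\alpha}H_\beta$ of size at most $\kappa$. Let $\rk(a)$ be the least $\alpha$ with $a\in H_\alpha$. Define $H^*_\alpha$ in the same way but without the bound on size, and let $\theta_\alpha=|H^*_\alpha|$.
\end{defn}

Thus $\theta_1=\nu$ and $\theta_\alpha=2^{\sup_{\beta<\alpha}\theta_\beta}$ for $\alpha>1$. These cardinals increase strictly, and their supremum is $\beth_{\omega_1}(\nu)$.

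A \emph{code} is a well-founded subtree of $\kappa^{<\omega}$ whose leaves are labelled by atoms. The value of a leaf is its label, and the value of any other node is the set of values of its children. The value of the code is that of its root. Let $E_\alpha$ be equality of values, on the codes with value in $H_\alpha$. By induction on $\alpha$, both $E_\alpha$ and its domain are Borel.

We call a function into $H_\alpha$ Borel if it is induced by a Borel function into the codes. If $g_i$ are Borel functions into $\bigcup_{\beta<\alpha}H_\beta$ and $B_i$ are Borel sets, then $\eta\mapsto\{g_i(\eta)\mid i<\kappa,\ \eta\in B_i\}$ is a Borel function from $\bigcup_iB_i$ into $H_\alpha$.

We need pairs that do not raise rank. Fix an injection $(i,k)\mapsto i*k$ of $\nu\times\nu$ into $\nu$. Let $a^{[i]}$ be obtained from $a$ by replacing, hereditarily, each atom $k$ by $i*k$. Put $\hat a=\{a^{[0]}\}$ if $a$ is an atom, and $\hat a=a^{[1]}$ otherwise. Put $\langle a,b\rangle=a*b$ if $a$ and $b$ are both atoms, and $\langle a,b\rangle=\hat a^{[0]}\cup\hat b^{[1]}$ otherwise. All our sets are nonempty, so the tags can be read off. Hence both operations are injective. They are also Borel, and each $H_\alpha$ is closed under pairs.

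\subsection{Virtual values}

By an \emph{extension} we mean a generic extension by a $<\kappa$-closed forcing. It has the same cardinals $\le\kappa$ and no new sequences of ordinals of length $<\kappa$.

Statements that are $\Sigma^1_1$ over $\kappa^\kappa$ are absolute to extensions (see \cite{Lu}). Indeed, if a subtree of $\kappa^{<\kappa}$ is forced to have a branch of length $\kappa$, a descending sequence of conditions produces one in the ground model. We reinterpret Borel sets and functions in extensions through their Borel codes. A statement of the form ``every tuple lies in this Borel set'' then remains true. In particular, a Borel reduction between Borel equivalence relations remains a reduction.

\begin{defn}
An \emph{absolute invariant} for a Borel equivalence relation $E$ is a definable function $\iota$ such that, in every extension, $\eta\mathrel E\xi\Leftrightarrow\iota(\eta)=\iota(\xi)$, and $\iota(\eta)$ is unchanged in further extensions. A set is a \emph{virtual value} of $\iota$ if it belongs to the range of $\iota$ in some extension.
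\end{defn}

\begin{lemma}\label{virtual}
Let $\iota,\iota'$ be absolute invariants for $E,E'$, and let $f$ be a Borel reduction of $E$ to $E'$. There is a unique map $f^*$ from the virtual values of $\iota$ to those of $\iota'$ such that, in every extension,
$$\iota(\eta)=a\ \Rightarrow\ \iota'(f(\eta))=f^*(a).$$
This map is injective.
\end{lemma}

\begin{proof}
Let $\mathcal G_0,\mathcal G_1$ be mutually generic for two $<\kappa$-closed forcings. Suppose that $\eta_l\in V[\mathcal G_l]$ and $\iota(\eta_l)=a_l\in V$ for $l<2$. The model $V[\mathcal G_0\times\mathcal G_1]$ is an extension of each $V[\mathcal G_l]$, and $f$ is a reduction in it. So $a_0=a_1$ if and only if $\iota'(f(\eta_0))=\iota'(f(\eta_1))$. When $a_0=a_1$, the common value lies in $V[\mathcal G_0]\cap V[\mathcal G_1]=V$, and it is independent of the forcing, the filter, and the choice of $\eta_l$. This defines $f^*$. The case $a_0\ne a_1$ gives injectivity.
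\end{proof}

Let $\|E\|$ be the number of virtual values of an absolute invariant for $E$. By Lemma \ref{virtual} it does not depend on the invariant, and $E\redub E'$ implies $\|E\|\le\|E'\|$. The value of a code is an absolute invariant for $E_\alpha$. Any cardinal above $\kappa$ can be collapsed to $\kappa$, so its virtual values are the elements of $H^*_\alpha$. Therefore
$$\|E_\alpha\|=\theta_\alpha.$$

\section{Decomposition trees}

\subsection{Background}

In this section and the next, $T$ is classifiable and we work in $T^{eq}$. We use the basic theory of forking, orthogonality, domination, and weight as in \cite{Pi}. One rule will be needed several times:

\smallskip
$(\perp)$ \textit{If a stationary type $p$ is based on $CB$, $p\perp C$, and $B\downarrow_CC'$, then $p\perp CC'$.}
\smallskip

A \emph{class} is a nonorthogonality class of regular types. An \emph{a-model} is an $F^a_{\aleph_0}$-saturated model. We write $N[C]$ for an a-prime model over $N\cup C$.

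\begin{fact}[Shelah, \cite{Sh90} Chapters IV, V, and X; see also \cite{HM}]\label{amodels}\hfill
\begin{enumerate}
\item Over any set $C$ there is an a-constructible a-model. It is a-prime over $C$, is unique up to isomorphism over $C$, has size at most $|C|+\cc$, and contains no uncountable set of indiscernibles over $C$. If $N$ is an a-model, $C$ dominates $N[C]$ over $N$.
\item Let $N$ be an a-model and $q$ a class nonorthogonal to $N$. Then $q$ has a member $p\in S(N)$, and $N[a]$ realizes $p$ whenever $\tp(a/N)\in q$. The size $\dim(q,N)$ of a maximal Morley sequence in $N$ over a finite base for $p$ depends only on $q$ and $N$. If $M\supseteq N$ is an a-model, then $\dim(q,M)=\dim(q,N)+|I|$, where $I$ is a maximal $N$-independent set of realizations of $p$ in $M$.
\item Let $(N_x)_{x\in A}$ be an independent tree of a-models. Every class nonorthogonal to the a-prime model over its union is nonorthogonal to some $N_x$. An a-construction over the union of a subtree is also an a-construction over the whole union.
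\end{enumerate}
\end{fact}

For a regular type $p=\tp(a/N)$ over an a-model, its depth is given by
$$\dep(p)=\sup\{\dep(r)+1\mid r\in S(N[a])\text{ regular},\ r\perp N\},$$
with value $\infty$ if the recursion is ill-founded. We put $\dep(T)=\sup_p(\dep(p)+1)$; some authors normalize this slightly differently. The theory is \emph{deep} if $\dep(T)=\infty$, and \emph{shallow} otherwise.

\begin{fact}[Shelah, \cite{Sh90} Chapter X, Sections 4 and 7; see also \cite{HM}]\label{depth}\hfill
\begin{enumerate}
\item The depth of a regular type depends only on its class. Types of positive depth are trivial. If $T$ is shallow, then $\dep(T)<\omega_1$.
\item Suppose $N\preceq N'$, $a\in N'$ dominates $N'$ over $N$, and $p=\tp(a/N)$ is regular with $\dep(p)<\infty$. If $r\in S(N')$ is regular and $r\perp N$, then $\dep(r)<\dep(p)$.
\end{enumerate}
\end{fact}

Item (2) is usually stated for a-models. To obtain this form, take an a-model $\hat N\supseteq N$ with $\hat N\downarrow_NN'$ and pass to $\hat N\preceq\hat N[N']$.

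For $N\preceq M$, write $N\s_{na}M$ if, for every finite $F\s N$, each formula over $N$ with a solution in $M\setminus N$ has a solution in $N\setminus acl(F)$.

\begin{defn}
A \emph{node} of $M$ is a sequence $\n=(N_0,a_1,N_1,\dots,a_k,N_k)$ such that:
\begin{itemize}
\item each $N_i\s_{na}M$ is countable and is given with an enumeration by $\omega$;
\item $\tp(a_i/N_{i-1})$ is regular, and is orthogonal to $N_{i-2}$ if $i\ge2$;
\item $N_i$ contains $N_{i-1}a_i$ and is dominated by $a_i$ over $N_{i-1}$.
\end{itemize}
It is a \emph{root} if $k=0$. A \emph{successor} of $\n$ is a node $\m=\n^\frown(a_\m,N)$. Let $R(\n)$ be the set of $a\in M$ such that $\tp(a/N_k)$ is regular and, if $k\ge1$, orthogonal to $N_{k-1}$.

A \emph{basis} at $\n$ is a set of successors $\m$ whose elements $a_\m$ are distinct and form a maximal $N_k$-independent subset of $R(\n)$. A \emph{decomposition above} $\n$ is a tree of nodes, starting with $\n$, in which the children of each node form a basis at that node. Two decompositions are \emph{alike} if some tree isomorphism between them preserves the complete type of each node.
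\end{defn}

\begin{fact}[Shelah-Buechler, \cite{SB} Section 5; see \cite{HHL} Theorem 2.3]\label{decomp}
Every $M\models T$ has a root, and every element of $R(\n)$ is $a_\m$ for some successor $\m$ of $\n$. The models in any decomposition above a root form an independent tree, and $M$ is prime and minimal over their union.
\end{fact}

Consequently, a type-preserving isomorphism between decompositions above roots of $M$ and $M'$ is induced by an isomorphism $M\to M'$.

For a class $q$, forking over $N_k$ is a pregeometry on $R_q(\n)=\{a\in R(\n)\mid\tp(a/N_k)\in q\}$. A basis at $\n$ is obtained by choosing a basis of each $R_q(\n)$.

Suppose the successors of $\n$ are coloured by a well-ordered set of colours, and the colour of a node determines its type. A colour $\tau$ that occurs then determines a class $q$. Let $d(\n,\tau)$ be the dimension of $\{a_\m\mid\m\text{ has colour }\tau\}$ over $\{a_\m\in R_q(\n)\mid\m\text{ has a colour below }\tau\}$. Put $d(\n,\tau)=0$ if $\tau$ does not occur. Choosing a relative basis for each colour gives:

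\smallskip
$(*)$ \textit{Each $R_q(\n)$ has a basis given by exactly $d(\n,\tau)$ successors of colour $\tau$, for each colour $\tau$ of class $q$.}

\subsection{Invariants of the models}

The next lemma is due to Shelah (\cite{Sh90} Chapter XIII, Section 1). We include the argument because it is often quoted only for $\kappa>\cc$.

\begin{lemma}\label{upperdeep}
Any two $L_{\infty\kappa}$-equivalent models of $T$ of size $\kappa$ are isomorphic. Hence ${\cong_T}\redub{\equiv_{\infty\kappa}}$.
\end{lemma}

\begin{proof}
Colour the nodes of the two models by their $L_{\infty\kappa}$-types, and well-order the colours that occur. Each colour is defined in both models by a single formula. For $\lambda<\kappa$, the statement $d(\n,\tau)=\lambda$ is expressible in $L_{\infty\kappa}$. As $d(\n,\tau)\le\kappa$, the colour of $\n$ determines all the numbers $d(\n,\tau)$. Start with two roots of the same colour and apply $(*)$ level by level. This gives alike decompositions, so the models are isomorphic.

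For the reduction, fix the codes of models of $T$, and send all other codes to one code of a non-model.
\end{proof}

Let $\bar\beta=\beta$ if $\nu^\cc=\nu$, and $\bar\beta=2+\beta$ otherwise. Thus $\bar\beta=\beta$ for all infinite $\beta$.

\begin{thm}\label{upper}
If $T$ is shallow of depth $D$, then ${\cong_T}\redub E_{\bar D+1}$ and $\|{\cong_T}\|\le\theta_{\bar D}$.
\end{thm}

\begin{proof}
All models in this proof have size $\kappa$. Let $\dep(\n)=D$ if $\n$ is a root, and $\dep(\n)=\dep(\tp(a_k/N_{k-1}))$ otherwise. By Fact \ref{depth}, the successors of a node have smaller depth. For each node $\n$ of depth $\beta\ge1$ we define $J(\n)\in H_{\bar\beta}$ by recursion on $\beta$. We identify the cardinals $\le\kappa$ with atoms.

Colour the successors of depth $0$ by their complete types, well-ordered in a fixed way. Let $e(\n)\in H_{\bar1}$ code $\tp(\n)$ and the resulting function $\tau\mapsto d(\n,\tau)$. If $\nu^\cc=\nu$, one atom suffices. Otherwise, code types by nonempty sets of atoms and use the graph of the function, which has size at most $\cc\le\kappa$; this gives an element of $H_3$.

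The remaining elements of $R(\n)$ have trivial types. So forking over $N_k$ is an equivalence relation on them, and a basis for this part of $R(\n)$ is a choice of one element from each forking class. Let $X_j$ be the set of forking classes that contain $a_\m$ for some successor $\m$ with $J(\m)=j$. Put
$$K(\n)=\{\langle\langle j,j'\rangle,|X_j|\rangle\mid X_j=X_{j'}\ne\emptyset\},\qquad J(\n)=\langle e(\n),K(\n)\rangle,$$
where an empty $K(\n)$ is replaced by the atom $0$. Then $J(\n)\in H_{\bar\beta}$, and $J$ is preserved by isomorphisms.

\begin{claim}
If $\n$ and $\n'$ are nodes of $M$ and $M'$ with $J(\n)=J(\n')$, then there are alike decompositions above them.
\end{claim}

\begin{proof}
The two nodes have the same type and so the same depth. We use induction on this depth, for all models at once.

We first show that any two of the sets $X_j$ at $\n$ are equal or disjoint. Let $\m_0,\m_1$ be successors of $\n$ in different forking classes with $J(\m_0)=J(\m_1)$. By induction there are alike decompositions above $\m_0$ and $\m_1$. Bases at different nodes can be chosen independently of each other. So these two decompositions, together with the initial segments of $\n$, extend to a decomposition above a root of $M$. By Fact \ref{decomp}, interchanging the two subtrees gives an automorphism of $M$ that fixes $\n$ and sends $\m_0$ to $\m_1$. Thus the two forking classes belong to the same sets $X_{j'}$, as required. The same holds at $\n'$.

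Since $K(\n)=K(\n')$, we can choose one set of values $j$ for which the sets $X_j$ partition the forking classes on both sides. For each such $j$, the two sets $X_j$ have the same size. Choose a successor of value $j$ in each of their members, and match these successors by a bijection. By induction, matched successors have alike decompositions above them. Finally, $e(\n)=e(\n')$ and $(*)$ let us match bases for the classes of depth $0$, preserving types. Nodes of depth $0$ have no successors, so this finishes the construction.
\end{proof}

Let $J(M)=\{J(\n)\mid\n\text{ is a root of }M\}\s H_{\bar D}$. By the claim and Fact \ref{decomp}, $J(M)$ and $J(M')$ are equal if $M\cong M'$, and disjoint otherwise.

The function $\eta\mapsto J(\mathcal A_\eta)$ is Borel. To see this, name the possible nodes by countable sequences of sorts and finite tuples from $\kappa$. There are $\kappa$ names. The complete type of the tuple with a given name is a Borel function of $\eta$ with at most $\cc$ values. Regularity, orthogonality, domination, forking, and depth depend only on such types, and $\s_{na}$ is a Borel condition. A statement that a dimension equals $\lambda<\kappa$ quantifies over $\kappa^\lambda=\kappa$ sequences of names. Since the relations $E_\alpha$ are Borel, induction on depth shows that $J(\n)$ is Borel in $\eta$ for each name.

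Send non-models to an atom. We obtain a Borel reduction $g$ of $\cong_T$ to $E_{\bar D+1}$. So $\cong_T$ is Borel, and the value of $g(\eta)$ is an absolute invariant for it. In every extension it remains true that the values other than this atom are equal or disjoint. So the other virtual values are pairwise disjoint nonempty subsets of $H^*_{\bar D}$, and there are at most $\theta_{\bar D}$ of them.
\end{proof}

\section{The Models}

\subsection{Models built over trees}

We now turn trees into a-models of $T$, and determine how much of the tree the model remembers.

\begin{defn}
A \emph{scaffold} is a countable tree $\Sigma$ with a-models $(N_s)_{s\in\Sigma}$ such that:
\begin{itemize}
\item the model at the root is a-prime over $\emptyset$;
\item for every other $s$, $N_s=N_{s^-}[a_s]$, where $p_s=\tp(a_s/N_{s^-})$ is regular;
\item $p_s\perp N_{s^{--}}$ if $s$ has level at least $2$.
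\end{itemize}
A \emph{$\Sigma$-tree} is a tree $A$ of size $\kappa$ with a map into $\Sigma$ that preserves order and level. The image of a node is its \emph{sort}. The tree is \emph{ample} if each node has either no children or uncountably many children of each sort.
\end{defn}

Given a $\Sigma$-tree $A$, take copies $N_x,a_x,p_x$ of the objects indexed by the sort of $x$. We take them coherently along branches and so that $(N_x)_{x\in A}$ is an independent tree. Let $M_A$ be a-prime over $\bigcup_xN_x$. It has size $\kappa$, and isomorphic $\Sigma$-trees give isomorphic models.

We code $\Sigma$-trees as subtrees of a fixed $\Sigma$-tree $A^*$ in which each node has $\kappa$ children of each possible sort.

\begin{lemma}\label{borelmodel}
There is a Borel function that sends each $\Sigma$-tree $A$ to a code of $M_A$.
\end{lemma}

\begin{proof}
Fix the models $N_x$ for $A^*$, and list $A^*$ as $(x_i)_{i<\kappa}$ with parents before children. We proceed in $\kappa$ stages. At stage $i$, extend the construction made so far, by a fixed rule, to an a-construction of an a-model over $\bigcup\{N_{x_j}\mid j\le i,\ x_j\in A\}$. This is possible by Fact \ref{amodels}(3). By superstability the union is an a-model, and so it is a copy of $M_A$.

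Name the elements added at stage $i$ by elements of $\{i\}\times\kappa$. The names used up to stage $i$ and their atomic diagram depend only on $A\cap\{x_j\mid j\le i\}$. Enumerating the names along a fixed well-order of $\kappa\times\kappa$ of type $\kappa$ gives the required function.
\end{proof}

Let $Q_x$ be the set of classes of the types $p_z$ with $z^-=x$. It is countable. We say that $x$ \emph{carries} these classes, and we put $Q_{\ge x}=\bigcup_{t\ge x}Q_t$. A child $z$ of $x$ is a \emph{$q$-child} if $p_z\in q$. A node is \emph{active} if it has children.

By $(\perp)$, each class in $Q_x$ is orthogonal to $\bigcup_{u\not\ge x}N_u$ when $x$ is not the root. In particular the sets $Q_x$ are pairwise disjoint. We also use the standard property of such trees that $a_z$ dominates $\bigcup_{t\ge z}N_t$ over $N_{z^-}$ (\cite{HM} Section 3).

\begin{lemma}\label{dimension}
If a class $q$ is nonorthogonal to $M_A$, then
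$$\dim(q,M_A)=\aleph_0+|\{z\in A\mid p_z\in q\}|.$$
\end{lemma}

\begin{proof}
By Fact \ref{amodels} there is a minimal $x$ with $q\not\perp N_x$, and $q$ has a member $p\in S(N_x)$. Every $z$ with $p_z\in q$ is a child of $x$.

We have $\dim(q,N_x)=\aleph_0$. For the root this follows from Fact \ref{amodels}(1). Otherwise, take a finite base $B\s N_x$ for $p$ with $a_x\in B$ and $B\downarrow_{B\cap N_{x^-}}N_{x^-}$. Since $p\perp N_{x^-}$, we have $p\perp\stp(N_{x^-}/B)$. So a Morley sequence in $N_x$ over $B$ is indiscernible over $N_{x^-}a_x$, and hence countable.

Over $N_x$, the model $M_A$ is dominated by the independent family consisting of $\bigcup_{u\not\ge x}N_u$ and the elements $a_z$ with $z^-=x$. The only members whose types are nonorthogonal to $q$ come from the $q$-children, and each of these has weight one. Conversely, $N_z$ realizes $p$ for each $q$-child $z$. The formula follows from Fact \ref{amodels}(2).
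\end{proof}

For an ample tree $A$, the classes carried by its nodes are therefore exactly those of uncountable dimension in $M_A$. Suppose now that $A$ and $A'$ are ample and $M_A\cong M_{A'}$. We identify the two models and use primes for objects coming from $A'$. Then the two trees carry the same classes. The next lemma is our form of the quasi-isomorphism method.

\begin{lemma}\label{cones}
Let $q\in Q_x\cap Q'_y$. For all but countably many active $q$-children $z$ of $x$, there is a $q$-child $v$ of $y$ with $Q_{\ge z}=Q'_{\ge v}$.
\end{lemma}

\begin{proof}
For each $s\in\Sigma$, choose a countable tuple in $N_s$ on which the types of all children of $s$ are based. For $t\in A$, let $B_t$ be its copy in $N_t$. If $t,t'>u$, then $\tp(B_tB_{t'}/N_u)$ depends only on the sorts of $t,t'$ and the level of their meet. So there is a countable $C_u\s N_u$ such that
$$B_tB_{t'}\downarrow_{C_u}N_u\quad\text{for all }t,t'>u.$$
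Define $B'_w$ and $C'_u$ likewise for $A'$.

\begin{claim}
Let $(z_i)_{i<\omega_1}$ be distinct $q$-children of $x$, and let $r^0_i,r^1_i\in Q_{\ge z_i}$. For uncountably many $i$ there are distinct $q$-children $v_i$ of $y$ with $r^0_i,r^1_i\in Q'_{\ge v_i}$.
\end{claim}

\begin{proof}
Let $t^k_i\in A$ and $w^k_i\in A'$ carry $r^k_i$. We pass to uncountable subsets of $\omega_1$ as needed. For fixed $k<2$, the classes $r^k_i$ are distinct. So we may assume that the nodes $w^k_i$ are distinct and lie on one level. Consider the first level on which they have uncountably many predecessors. This gives a node $u^k$ and distinct children $v^k_i$ of $u^k$ with $v^k_i\le w^k_i$. We may also assume that the sets $\{v^0_i,v^1_i\}$ are pairwise disjoint.

Put $C=C_x\cup C'_{u^0}\cup C'_{u^1}$, $e_i=B_{t^0_i}B_{t^1_i}$, and $f^k_i=B'_{w^k_i}$. The tuples $e_i$ are independent over $C_x$, and $C$ is countable. So $e_i\downarrow_{C_x}C$ for all but countably many $i$. In the same way we may assume that $f^k_i\downarrow_{C'_{u^k}}C$, and that $f^0_if^1_i\downarrow_{C'_{u^0}}C$ if $u^0=u^1$.

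The type $\tp(e_i/N_x)$ is nonalgebraic, because $r^k_i\perp N_x$, and $e_i$ is dominated by $a_{z_i}$ over $N_x$. Hence the parallel type $\stp(e_i/C)$ has weight one and is nonorthogonal to $q$. Similarly, $\stp(f^k_i/C)$ has weight one and is nonorthogonal to $p'_{v^k_i}$.

By $(\perp)$, $r^k_i\perp C$. If $e_i\downarrow_Cf^k_i$, a second use of $(\perp)$ would give $r^k_i\perp Cf^k_i$. This is impossible, since a member of $r^k_i$ is based on $f^k_i$. So $e_i$ forks with both $f^0_i$ and $f^1_i$ over $C$.

Nonorthogonality is transitive on types of weight one, so $p'_{v^k_i}\in q$. Therefore $u^0=u^1=y$. If $v^0_i\ne v^1_i$, then $f^0_i$ and $f^1_i$ are independent over $N'_y$, hence over $C'_y$, and hence over $C$. This contradicts the weight of $\stp(e_i/C)$. So $v_i=v^0_i=v^1_i$ is as required.
\end{proof}

The sets $Q'_{\ge v}$, for the $q$-children $v$ of $y$, are pairwise disjoint. If a nonempty $Q_{\ge z}$ is contained in none of them, at most two of its elements witness this. So by the claim, all but countably many active $q$-children $z$ have $Q_{\ge z}\s Q'_{\ge v(z)}$ for some $q$-child $v(z)$ of $y$. The claim also shows that $z\mapsto v(z)$ is countable-to-one.

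Now apply the same argument with the trees interchanged. For all but countably many such $z$, there is a child $z'$ of $x$ with
$$\emptyset\ne Q_{\ge z}\s Q'_{\ge v(z)}\s Q_{\ge z'}.$$
Then $z'=z$, and equality holds.
\end{proof}

\subsection{Reductions to the isomorphism relation}

Lemma \ref{cones} does not say that $Q_z=Q'_v$. To get this we will record the level of each node in the part of the tree above it.

\begin{thm}\label{lowerdeep}
If $T$ is deep, then ${\equiv_{\infty\kappa}}\redub{\cong_T}$.
\end{thm}

\begin{proof}
Every regular type has a conjugate based on the a-prime model over $\emptyset$. So there is a scaffold that is a chain of length $\omega$, with all its types of depth $\infty$. Every tree of size $\kappa$ is then a $\Sigma$-tree, and each active node carries exactly one class.

For $\zeta<\kappa$, let $W_\zeta$ be the tree obtained by placing $\kappa$ copies of each $W_{\zeta'}$, $\zeta'<\zeta$, immediately above a root. Its root has foundation rank $\zeta$.

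Given $\eta$, we define an ample tree $A(\eta)$. Its \emph{main nodes} are the finite sequences
$$x=((\bar b_1,i_1),\dots,(\bar b_n,i_n)),\qquad \bar b_l\in\kappa^{<\kappa},\ i_l<\kappa,$$
ordered by extension. Let $m(x)\in[1,\kappa)$ code, by a fixed injection, the number $n$ and the atomic type of $(\bar b_1,\dots,\bar b_n)$ in $\mathcal A_\eta$. Place $\kappa$ copies of $W_{m(x)}$ immediately above $x$. By Lemma \ref{borelmodel}, $\eta\mapsto M_{A(\eta)}$ is Borel.

Suppose $\eta\equiv_{\infty\kappa}\xi$. If two main nodes give tuples of the same $L_{\infty\kappa}$-type, then the same types occur among their main children, each $\kappa$ times. Matching the nodes level by level gives $A(\eta)\cong A(\xi)$.

Conversely, suppose $M_{A(\eta)}=M_{A(\xi)}$. Define a bijection $\phi$ between the active nodes of the two trees by $Q_x=Q'_{\phi(x)}$.

First, $\phi$ preserves foundation rank, including the rank $\infty$. We show by induction on $\zeta$ that if $x$ has rank at least $\zeta$, then so does $\phi(x)$. The limit case and the case $\zeta\le1$ are clear. If $x$ has rank at least $\zeta+1$ with $\zeta\ge1$, it has $\kappa$ children of rank at least $\zeta$. By Lemma \ref{cones}, one such child $z$ has $\phi(z)>\phi(x)$. So $\phi(x)$ has rank at least $\zeta+1$. The same argument applies to $\phi^{-1}$.

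The main nodes are those of rank $\infty$, so $\phi$ preserves them. For a main node $x$, Lemma \ref{cones} shows that $\phi$ maps the active nodes of some copy of $W_{m(x)}$ onto the active nodes $w\ge v$, for a child $v$ of $\phi(x)$. Then $v$ has rank $m(x)$, and so $m(\phi(x))=m(x)$. Thus $\phi$ preserves the levels and atomic types of main nodes. In particular it preserves the root.

Given a main node $x$ and $\bar b\in\kappa^{<\kappa}$, Lemma \ref{cones} gives $i$ such that $\phi(x^\frown(\bar b,i))>\phi(x)$. As levels are preserved, this node is a child of $\phi(x)$. The same holds for $\phi^{-1}$. So the tuples given by the pairs $(x,\phi(x))$ form a back-and-forth system, and $\eta\equiv_{\infty\kappa}\xi$.
\end{proof}

\begin{thm}\label{lower}
Let $2\le\beta<\omega_1$ and $\beta\le\dep(T)$. If $\gamma\ge\omega$ or $\beta\ge\omega$, then $E_\beta\redub{\cong_T}$.
\end{thm}

\begin{proof}
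Let $\Sigma$ be the tree of strictly decreasing finite sequences of ordinals below $\beta$. Call the last entry of a nonempty sequence its \emph{index}. By the definition of depth, there is a scaffold on $\Sigma$ in which $\dep(p_s)$ is at least the index of $s$.

Let $a\in H_\beta$. Replacing $a$ by $\hat a$, we may assume that it is a set. We build an ample $\Sigma$-tree $A(a)$ whose \emph{main nodes} have values. The root has value $a$. A main node whose value is a set $b$ is a \emph{set node}. It has $\kappa$ main children of value $c$ for each $c\in b$. The remaining main nodes are \emph{atom nodes}. The sorts, and the part of the tree above the atom nodes, are as follows.

{\bf Case $\gamma\ge\omega$.} A child of value $c$ has index $\rk(c)$. Fix an injection $\lambda$ of $\nu\times\omega$ into the uncountable cardinals $\le\kappa$. An atom node of value $i$ and level $n$ gets $\lambda(i,n)$ children of index $0$.

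{\bf Case $\gamma<\omega$.} Now $\nu=\aleph_0$ and $\beta\ge\omega$. A child of value $c$ has index $1+\rk(c)<\beta$. Fix an injection $k:\nu\times\omega\to\omega$. An atom node of value $i$ and level $n$ gets $\kappa$ children of index $1$. Exactly $k(i,n)$ of them get $\kappa$ children of index $0$, and the others are leaves.

In both cases, the value and level of an atom node $z$ can be read from the classes in $Q_{\ge z}$ and their dimensions. The $\Sigma$-tree $A(a)$ is determined by $a$ up to isomorphism, and a copy of it is obtained from a code for $a$ by a Borel function. By Lemma \ref{borelmodel}, it remains to show that $M_{A(a)}=M_{A(a')}$ implies $a=a'$.

Call $q\in Q_x$ \emph{wide} if $x$ has uncountably many active $q$-children. By Lemma \ref{cones}, this does not depend on which of the two trees is used. The wide classes are exactly those carried by set nodes. Hence:

\smallskip
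$(**)$ \textit{If $z,v$ are main nodes with $Q_{\ge z}=Q'_{\ge v}$ and one of them is an atom node, then both are atom nodes, with the same value and level.}

\begin{claim}
If $q\in Q_x\cap Q'_y$ is wide, then $x$ and $y$ have the same level.
\end{claim}

\begin{proof}
We use induction on the rank of the value of $x$. By Lemma \ref{cones} there are children $z$ of $x$ and $v$ of $y$ with $Q_{\ge z}=Q'_{\ge v}$. If they are atom nodes, apply $(**)$. Otherwise, the level of each is the least level at which a wide class from this common set is carried in its tree. These levels agree by the induction hypothesis.
\end{proof}

We now show that main nodes $x,y$ with $Q_{\ge x}=Q'_{\ge y}$ have the same value, by induction on the rank of the value of $x$. By $(**)$ we may assume that both are set nodes. Then $Q_x=Q'_y$, since by the claim both consist of the wide classes of least level in $Q_{\ge x}$. Each element of the value of $x$ is the value of $\kappa$ children of $x$ of a single sort. By Lemma \ref{cones} and the induction hypothesis, it is also the value of a child of $y$. The converse inclusion follows in the same way. Applying this to the two roots gives $a=a'$.
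\end{proof}

\section{Incomparable theories}

\subsection{Construction of the theories}

Fix $\alpha$ with $1\le\alpha<\omega_1$ and $\theta_\alpha\ge\kappa$. Such an $\alpha$ exists exactly when $\kappa<\beth_{\omega_1}(\nu)$. In this section every cardinal number attached to a structure is \emph{truncated}, that is, replaced by its minimum with $\kappa$. Truncated cardinalities and dimensions do not change in extensions.

Let $p$ be a prime, and let $\Omega$ be the vector space of all sequences $(v_n)_{n\ge1}$ in $\F_p$. Let $\one_k\in\Omega$ have entry $1$ at each $n\ge k$ and entry $0$ elsewhere. Put $\one=\one_1$. A function into $\Omega$ will be represented by countably many unary predicates, $p$ for each coordinate.

\begin{defn}\label{system}
A \emph{$p$-system} is a many-sorted structure consisting of the following.
\begin{enumerate}
\item An infinite set $P$, a nonempty set $X$, and a map $(a,c)\mapsto ac$ from $X\times P$ to $X$ that generates a free action of the free group $F(P)$. There is also a map $\sigma:X\to\F_p$ with $\sigma(ac)=\sigma(a)+1$.
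\item An $\F_p$-vector space $U$ and a linear map $\pi:U\to\Omega$.
\item A set $Z$ with a map onto $X\times P$, and a regular action of $U$ on each fibre $Z_{a,c}$. There is also a map $\pi:Z\to\Omega$ with $\pi(z+u)=\pi(z)+\pi(u)$.
\item A map $(z,b)\mapsto z^b$ from $Z\times X$ to $Z$. For $z\in Z_{a,c}$ it satisfies $z^b\in Z_{b,c}$ and
$$z^a=z,\quad(z^b)^a=z,\quad(z+u)^b=z^b+u,\quad\pi(z^b)=\pi(z)+\epsilon_c(a,b).$$
Here $\epsilon_c(a,aw)=n_c(w)\one_{|w|}$ for a reduced word $w$, where $n_c(w)\in\F_p$ is the exponent sum of $c$ in $w$. If $a$ and $b$ lie in different orbits, $\epsilon_c(a,b)=0$.
\item A set $Y_s$ and a map $Y_s\to Y_{s^-}$ for each nonempty strictly decreasing finite sequence $s$ of ordinals below $\alpha$, where $Y_\emptyset=P$.
\end{enumerate}
Define $\delta_c(a,b,d)\in U$ by
\begin{equation}\label{delta}
(z^b)^d=z^d+\delta_c(a,b,d)\qquad(z\in Z_{a,c}).
\end{equation}
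By (4) it does not depend on $z$, it is zero if two of $a,b,d$ coincide, and it changes sign when $b$ and $d$ are interchanged. We require in addition:
\begin{enumerate}
\setcounter{enumi}{5}
\item For each $a\in X$, the vectors $\delta_c(a,b,d)$ are linearly independent, where $c$ ranges over $P$ and we take one ordering $(b,d)$ of each two-element subset of $X\setminus\{a\}$.
\end{enumerate}
\end{defn}

The $n$-th coordinate of $\epsilon_c(a,b)$ involves only words of length at most $n$. So the $p$-systems form an elementary class. From (4) and (\ref{delta}) we get
\begin{align}
\pi(\delta_c(a,b,d))&=\epsilon_c(a,b)+\epsilon_c(b,d)+\epsilon_c(d,a),\label{pidelta}\\
\delta_c(a',b,d)&=\delta_c(a,a',b)+\delta_c(a,b,d)+\delta_c(a,d,a').\label{cocycle}
\end{align}
Restrict the families in (6) for $a$ and for $a'$ to a finite subset of $P$ and a finite subset of $X$ containing $a$ and $a'$. By (\ref{cocycle}), the two restricted families have the same span, and they have the same size. Hence (6) for one $a$ implies (6) for every $a$. Moreover, the span $U_0$ of the family in (6) does not depend on $a$.

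Item (5) attaches a tree to each $c\in P$. For $\beta\le\alpha$, let $\Lambda_\beta$ be the set of partial functions from $\bigcup_{\beta'<\beta}\{\beta'\}\times\Lambda_{\beta'}$ to the nonzero cardinals $\le\kappa$. By recursion, an element of $Y_s$ has a \emph{colour} in $\Lambda_\beta$, where $\beta$ is the last entry of $s$, or $\beta=\alpha$ if $s=\emptyset$. The colour records the number of its children of each sort and colour. It determines the attached tree when that tree has size at most $\kappa$.

Put $\Lambda=\Lambda_\alpha$. Every element of $\Lambda$ is the colour of some tree. By induction $|\Lambda_\beta|=\theta_\beta$ for $\beta\ge1$, so $|\Lambda|\ge\kappa$.

\begin{defn}
Let $G$ be a subspace of $\Omega$. A \emph{labelling} of a set $P$ assigns to each $c\in P$ a colour $i(c)\in\Lambda$ and a coset $h(c)\in\Omega/G$. Its \emph{multiplicity function} sends $(i,v)\in\Lambda\times\Omega$ to the truncated number of $c$ with $i(c)=i$ and $v\in h(c)$. We identify such a function with its restriction to its support.

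For $j\in\F_p$, write $m\sim_jm'$ if there are a labelling $(i,h)$ with multiplicity function $m$ and a finitely supported $s:P\to\F_p$ with $\sum s=j$, such that $(i,h+s\one)$ has multiplicity function $m'$.
\end{defn}

If one labelling with multiplicity function $m$ witnesses $m\sim_jm'$, then so does every other one. Therefore $m\sim_jm'\sim_{j'}m''$ implies $m\sim_{j+j'}m''$, and $\sim_0$ is an equivalence relation. These relations are absolute to extensions.

Let $M$ be a $p$-system. Put $G=\pi[U]$, let $k$ be the dimension of $\ker\pi/(U_0\cap\ker\pi)$, where $\ker\pi\s U$, and let $o$ be the number of orbits in $X$. Each $a\in X$ gives a labelling of $P$ by the colours and the cosets $h_a(c)=\pi[Z_{a,c}]$. Let $m_a$ be its multiplicity function, and define
$$\mathcal M=\{m_a\mid\sigma(a)=0\},\qquad\inv(M)=(G,k,o,\mathcal M).$$

\begin{lemma}\label{classify}
The set $\mathcal M$ is a $\sim_0$-class. Two $p$-systems of size at most $\kappa$ are isomorphic if and only if they have the same invariant.
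\end{lemma}

\begin{proof}
For $c'\ne c$ and $n\ge0$, (\ref{pidelta}) gives $\pi(\delta_c(a,ac,ac(c')^n))=\one-\one_{n+1}$. So all $\one_n$ with $n\ge1$ are equal modulo $G$. By (4),
$$h_{aw}(c)=h_a(c)+n_c(w)\one.$$
As $w$ ranges over the words with $\sigma(aw)=\sigma(a)$, the function $c\mapsto n_c(w)$ ranges over all finitely supported functions with sum $0$. This proves the first assertion when there is one orbit. If $d$ is outside the orbit of $a$, then $\pi(\delta_c(a,ac,d))=\one$, so $\one\in G$. In that case $h_a$ does not depend on $a$ and $\sim_0$ is equality, so the assertion again holds.

Isomorphic systems clearly have the same invariant. Conversely, suppose $\inv(M)=\inv(M')$. Choose $a$ and $a'$ with $\sigma(a)=\sigma(a')=0$ and $m_a=m_{a'}$. There is a bijection $c\mapsto c'$ from $P$ to $P'$ that preserves the labellings, and it extends to the attached trees. Every orbit contains a point where $\sigma$ is $0$. So we can extend further to an equivariant bijection $b\mapsto b'$ from $X$ to $X'$ that preserves $\sigma$ and sends $a$ to $a'$.

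By (6), the assignment $\delta_c(a,b,d)\mapsto\delta_{c'}(a',b',d')$ defines an isomorphism $U_0\to U'_0$. It preserves $\pi$ by (\ref{pidelta}). Choose a complement $G_1$ of $\pi[U_0]$ in $G$. Then $U=U_0\oplus U_1\oplus U_2$, where $\pi$ maps $U_1$ isomorphically onto $G_1$, and $U_2\s\ker\pi$ has dimension $k$. The same holds for $U'$. So our map extends to an isomorphism $u\mapsto u'$ from $U$ to $U'$ that preserves $\pi$.

Since $h_a(c)=h_{a'}(c')$, we can choose $z_c\in Z_{a,c}$ and $z_{c'}\in Z'_{a',c'}$ with the same value of $\pi$. Each element of $Z$ has a unique expression $z_c^b+u$, and we send it to $z_{c'}^{b'}+u'$. By (3), (4), and (\ref{delta}), this completes an isomorphism.
\end{proof}

For $y:\Lambda\to\F_p$ we now define a $p$-system $M^p_y$. Let $P=\Lambda$, and attach to each $c$ a tree of colour $c$, independently of $y$. Let $X=F(P)$, and let $\sigma$ be the total exponent sum. Let $U$ be generated by symbols $[b,d]_c$, for $b,d\in X$ and $c\in P$, subject to
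$$[b,d]_c=-[d,b]_c,\qquad[b,b]_c=[1,b]_c=0.$$
Put $\pi([b,d]_c)=\epsilon_c(1,b)+\epsilon_c(b,d)+\epsilon_c(d,1)$. Finally, let $Z=X\times P\times U$, with
$$(b,c,u)^d=(d,c,u+[b,d]_c),\qquad\pi(b,c,u)=y(c)\one+\epsilon_c(1,b)+\pi(u).$$
Items (1)--(5) follow from these formulas. Item (6) holds because $\delta_c(1,b,d)=[b,d]_c$.

\begin{lemma}\label{standard}
All the systems $M^p_y$ are elementarily equivalent. Moreover, $\inv(M^p_y)=\inv(M^p_{y'})$ if and only if $y-y'$ has finite support and sum $0$.
\end{lemma}

\begin{proof}
Exponent sums add to zero around a triangle, so each $\pi([b,d]_c)$ has finite support. Also $G$ contains every $\one-\one_n$. Hence $G$ is exactly the space of finitely supported sequences, and $\one\notin G$. We have $k=0$, $o=1$, and $h_1(c)=y(c)\one+G$, and each colour occurs exactly once. The second assertion now follows from the first part of Lemma \ref{classify}.

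Given $n$, choose for each $c$ an element $u_c\in U$ such that $\pi(u_c)$ agrees with $(y(c)-y'(c))\one$ on the first $n$ coordinates. Take the map $(b,c,u)\mapsto(b,c,u+u_c)$ on $Z$ and the identity on the other sorts. It is an isomorphism between the reducts of $M^p_y$ and $M^p_{y'}$ that keep only the first $n$ coordinates of $\pi$. Every sentence mentions only finitely many coordinates, so the first assertion follows.
\end{proof}

Let $T^p$ be the common theory of the systems $M^p_y$. For an infinite set $S$ of primes, let $T_S$ be the theory of the disjoint union of the systems $M^p_0$, $p\in S$. We regard this union as a one-sorted relational structure with a predicate for each sort.

A model of $T_S$ consists of a model of $T^p$ for each $p\in S$, together with a possibly empty set of elements of no sort. Conversely, every such structure is a model of $T_S$, as one sees by restricting to finite sublanguages. Define its invariant to be the sequence of the invariants of its parts, together with the number of unsorted elements. Give non-models the invariant $\emptyset$.

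\begin{fact}[Shelah, \cite{Sh87}; \cite{Sh90} Chapter XIII, Section 1]\label{nonstructure}
If $T$ is not classifiable, then for every sufficiently large regular $\lambda$ it has two non-isomorphic $L_{\infty\lambda}$-equivalent models of size $\lambda$.
\end{fact}

\begin{lemma}\label{TS}
The relation $\cong_{T_S}$ is Borel, $\inv$ is an absolute invariant for it, and $\|{\cong_{T_S}}\|=\theta_{\alpha+1}$. The theory $T_S$ is classifiable and shallow.
\end{lemma}

\begin{proof}
Truncated cardinalities and dimensions are expressible in $L_{\infty\kappa}$, and so are the orbit relation and membership in $U_0$. By induction on $\beta\le\alpha$, the colours in $\Lambda_\beta$ are defined by formulas whose quantifier ranks have a countable bound. So there is a countable $\zeta$, depending only on $\alpha$, such that each value of $(G,k,o,m_a)$ is described by a formula in $a$ of rank less than $\zeta$.

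By Lemma \ref{classify}, two models of $T_S$ of size $\kappa$ are therefore isomorphic if and only if they are $L_{\infty\kappa}$-equivalent up to rank $\zeta$. The back-and-forth definition of this equivalence gives a Borel code for $\cong_{T_S}$. The argument works with the same code in every extension, so $\inv$ is an absolute invariant. Lemma \ref{classify} and the description by formulas also hold with any regular uncountable cardinal in place of $\kappa$. By Fact \ref{nonstructure}, $T_S$ is classifiable.

A $\sim_0$-class is determined by any of its members, and $|\Lambda|\ge\kappa\ge\cc$. So there are at most $2^{|\Lambda|}=\theta_{\alpha+1}$ virtual values. The invariant of any model of size at least $\kappa$ is a virtual value, as we see by collapsing its size to $\kappa$. Lemma \ref{standard} gives $2^{|\Lambda|}$ such invariants.

If $T_S$ were deep, Theorem \ref{lower} would give $E_{\alpha+\omega}\redub{\cong_{T_S}}$. This is impossible because $\theta_{\alpha+\omega}>\theta_{\alpha+1}$.
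\end{proof}

\subsection{Non-reducibility}

\begin{thm}\label{primes}
For infinite sets of primes $S$ and $S'$,
$${\cong_{T_S}}\redub{\cong_{T_{S'}}}\iff S\s S'.$$
\end{thm}

\begin{proof}
If $S\s S'$, add to each model a fixed countable model of $T^q$ for each $q\in S'\setminus S$, and send non-models to a non-model. This is a Borel reduction.

Suppose towards a contradiction that $p\in S\setminus S'$ and that $f$ is a Borel reduction. Let
$$\rho=\max\Big\{\kappa,\ \Big(\sum_{\beta<\alpha}|\Lambda_\beta|\Big)^+\Big\}.$$
This cardinal is regular, and $\rho\le|\Lambda|$. Force with the partial functions from $\Lambda$ to $\F_p$ of size less than $\rho$. Let $x:\Lambda\to\F_p$ be the generic function and $W=V[x]$. The forcing is $<\rho$-closed. So, by induction on $\beta\le\alpha$, it adds no new elements to $\Lambda_\beta$.

Work in $W$. For $y:\Lambda\to\F_p$, let $N_y$ be the disjoint union of $M^p_y$ and the systems $M^q_0$, $q\in S\setminus\{p\}$. By Lemma \ref{standard} it is a model of $T_S$. Apply Lemma \ref{virtual} in $W$ and put
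$$\Phi(y)=f^*(\inv(N_y)).$$
The function $\Phi$ is definable in $W$ with parameters from $V$. Let $\Gamma\in V$ be the group of finitely supported functions $\Lambda\to\F_p$, and fix $e\in\Gamma$ with $\sum e=1$. By Lemmas \ref{virtual} and \ref{standard},
\begin{equation}\label{sums}
\Phi(x+s)=\Phi(x+s')\iff\textstyle\sum s=\sum s'\qquad(s,s'\in\Gamma).
\end{equation}
We will show that $\Phi(x)=\Phi(x+e)$, contradicting (\ref{sums}).

\begin{claim}\label{transfer}
Let $\varphi$ be a formula with parameters from $V$, and let $s\in\Gamma$. If $W\models\varphi(x+s)$, then $W\models\varphi(x+s')$ for some $s'\in\Gamma$ with $\sum s'=0$.
\end{claim}

\begin{proof}
Every element of $x+\Gamma$ is generic and generates $W$. Some condition $r\s x+s$ forces that $\varphi$ holds of the generic function. Since $|r|<|\Lambda|$, we can change $s$ at one point outside the domain of $r$ to get $s'$ with sum $0$. Then $r\s x+s'$.
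\end{proof}

By the claim and (\ref{sums}), if some $\Phi(x+s)$ were $\emptyset$, then $\Phi(x)$ would be $\emptyset$; and if some $\Phi(x+s)$ were not $\emptyset$, then $\Phi(x)$ would not be. Since $\Phi(x)\ne\Phi(x+e)$, none of them is $\emptyset$. In the same way, they all have the same number of unsorted elements.

Fix $q\in S'$ and consider the $q$-th part of $\Phi(x+s)$. From now on $\Omega$ and $\sim_j$ refer to the prime $q$. By Claim \ref{transfer} and (\ref{sums}), the numbers $k$ and $o$ do not depend on $s$. Neither does the truth of $v\in G$, for any $v\in\Omega$. So $G$ does not depend on $s$. Write $\mathcal M(y)$ for the remaining component, which is a $\sim_0$-class of multiplicity functions on $\Lambda\times\Omega$. The relations $\sim_j$ pass to these classes. Put
$$\Delta(y)=\{j\in\F_q\mid\mathcal M(y)\sim_j\mathcal M(y+e)\}.$$

\begin{claim}
$\Delta(x)\ne\emptyset$.
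\end{claim}

\begin{proof}
Let $\dot x$ name the generic function, and let $\dot m$ name an element of $\mathcal M(\dot x)$ whenever that set is defined. Put $m=\dot m[x]$ and $m'=\dot m[x+e]$.

Call the sets $\{i\}\times(v+G+\F_q\one)$ \emph{blocks}. On a block, a multiplicity function is determined by its values at $q$ points. Adding a multiple of $\one$ to a label keeps it in its block. So $\sim_0$-equivalent functions differ on only finitely many blocks.

The restriction of $m'$ to any countable set belongs to $V$. By Claim \ref{transfer}, it is also the restriction of $\dot m[x+s']$ for some $s'$ with sum $0$. By (\ref{sums}), $\dot m[x+s']\in\mathcal M(x)$. Thus on any countable family of blocks, $m'$ agrees with some $m''\sim_0m$.

It follows that $m$ and $m'$ differ on only a finite family $\mathcal B$ of blocks. Take $m''\sim_0m$ that agrees with $m'$ on $\mathcal B$, and a finite change of labels that turns $m$ into $m''$. Perform only the changes to labels lying in blocks from $\mathcal B$. The resulting multiplicity function is $m'$. Hence $m\sim_jm'$ for some $j$.
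\end{proof}

By (\ref{sums}), $\Delta(x+s')=\Delta(x)$ whenever $\sum s'=0$. By Claim \ref{transfer}, $\Delta$ is therefore constant on $x+\Gamma$. Take $j\in\Delta(x)$. Then $\mathcal M(x+le)\sim_j\mathcal M(x+(l+1)e)$ for every $l$, and so
$$\mathcal M(x)\sim_{nj}\mathcal M(x+ne)\quad\text{for all }n<\omega.$$
Since $q\ne p$, we can choose $n$ with $n\equiv0\pmod q$ and $n\equiv1\pmod p$. This gives $\mathcal M(x)=\mathcal M(x+e)$. As $q\in S'$ was arbitrary, $\Phi(x)=\Phi(x+e)$.
\end{proof}

\subsection{Corollaries}

We now prove the theorems of the introduction. The ordinal $\alpha$ is no longer fixed.

\begin{proof}[Proof of Theorem B]
Item (1) follows from Lemma \ref{upperdeep} and Theorem \ref{lowerdeep}.

For (2), let $D=\dep(T)$. Put $\beta=D+1$ if $\nu^\cc=\nu$, and $\beta=\max\{\bar D+1,\omega\}$ otherwise. In the first case $\gamma\ge\omega$, and in the second $\beta\ge\omega$. In both, $\bar D+1\le\beta\le\dep(T')$. Theorems \ref{upper} and \ref{lower} give
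$${\cong_T}\redub E_\beta\redub{\cong_{T'}}.$$
A reduction of $\cong_{T'}$ to $\cong_T$ would give $\theta_\beta=\|E_\beta\|\le\|{\cong_T}\|\le\theta_{\bar D}$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose $\beth_{\omega_1}(\nu)\le\kappa$. For shallow $T$, Theorem \ref{upper} shows that $\cong_T$ is Borel and has fewer than $\kappa$ classes. Any function that is constant on its classes is then Borel. So, as in \cite{MM}, the shallow theories are ordered by their number of models of size $\kappa$. By Theorem B, the deep theories form one further degree above them. This proves (1).

Suppose $\kappa<\beth_{\omega_1}(\nu)$, and choose $\alpha<\omega_1$ with $\theta_\alpha\ge\kappa$. The order $(\mathcal P(\omega),\s)$ embeds into the infinite sets of primes. So (2) follows from Lemma \ref{TS} and Theorem \ref{primes}.
\end{proof}

\begin{cor}\label{blocks}
Suppose $1\le\alpha<\omega_1$ and $\theta_\alpha\ge\kappa$, and that $\alpha\ge\omega$ or $\nu^\cc=\nu$. Then $(\mathcal P(\omega),\s)$ embeds into the degrees of classifiable theories of depth exactly $\alpha+1$. If $\kappa$ is strongly inaccessible, this holds for every countable $\alpha\ge1$.
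\end{cor}

\begin{proof}
By Lemma \ref{TS}, $\|{\cong_{T_S}}\|=\theta_{\alpha+1}$. Theorem \ref{upper} excludes $\dep(T_S)\le\alpha$, and Theorem \ref{lower} excludes $\dep(T_S)\ge\alpha+2$. Now apply Theorem \ref{primes}. For strongly inaccessible $\kappa$ we have $\theta_1=\nu=\kappa=\nu^\cc$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The hypotheses of Fact \ref{moreno} hold. Let $=^2_\mu$ be equality on $2^\kappa$ modulo the nonstationary ideal restricted to the ordinals of cofinality $\mu$. Under these hypotheses, Moreno \cite{Mo2} shows that for every non-classifiable $T$ we have ${=^2_\mu}\redub{\cong_T}$ for $\mu=\omega$ or for $\mu=\omega_1$. Hyttinen, Kulikov, and Moreno \cite{HKM20} show that in $L$ both of these relations are $\Sigma^1_1$-complete. So the non-classifiable theories form a single degree. By Fact \ref{moreno}, it lies strictly above all classifiable theories. The result now follows from Theorem A and its proof.
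\end{proof}

\end{document}
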